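\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\dW}{d_{\mathcal{W}_p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\SP}{\mathrm{SP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[Bi-Lipschitz classes of Wasserstein spaces]{The bi-Lipschitz class of a Wasserstein space detects the topology of its base}
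\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that closed Riemannian manifolds with bi-Lipschitz equivalent $p$-Wasserstein spaces have the same Betti numbers in all degrees $j\leq p-1$. In particular, the quadratic Wasserstein spaces over two closed orientable surfaces, which are both Hilbert cubes, are bi-Lipschitz equivalent if and only if the surfaces are diffeomorphic. On the way we show that a bi-Lipschitz equivalence changes the cardinality of the support of a measure by at most a bounded factor. For complete manifolds and $1<p<\infty$ we also prove that every equivalence of distortion less than an explicit constant, equal to $\sqrt2$ for $p=2$, preserves Dirac masses. In dimension at least two it acts on each measure as the push-forward by a bi-Lipschitz map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

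How much of a metric space $X$ can be read off from its $p$-Wasserstein space $\Wp(X)$? The topology of $\Wp(X)$ retains almost nothing. By Keller's theorem \cite{Keller}, it is homeomorphic to the Hilbert cube whenever $X$ is compact and infinite. The isometry class, in contrast, often determines $X$. For $p=2$ this was proved by Bertrand and Kloeckner \cite{BK} among locally compact geodesically complete spaces, and by Lenze \cite{Lenze} among Riemannian manifolds. Str\"oher \cite{St} proved it for $p>1$ among compact subsets of the line, and Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV} for every $p$ and a generic compact space.

These proofs show that isometries send Dirac masses to Dirac masses, which is also the usual first step in computing the isometry group \cite{K1,GTV2,SR}. They rely on exact features of the metric, such as extendable geodesics or equality cases of inequalities, and an arbitrarily small distortion can destroy these. In this paper we study the recovery question for bi-Lipschitz maps. Kloeckner \cite{K2} showed that the bi-Lipschitz class of $\mathcal W_2(M)$ determines the dimension of a compact manifold $M$. We know of no earlier result that distinguishes two closed manifolds of the same dimension in this way. Our first main result does so, with no restriction on the distortion. We write $b_j(M)=\dim H_j(M;\R)$.

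\begin{theorem}\label{thm:betti}
Let $2\leq p<\infty$, and let $M$ and $N$ be closed Riemannian manifolds such that $\Wp(M)$ and $\Wp(N)$ are bi-Lipschitz equivalent. Then $b_j(M)=b_j(N)$ for every $j\leq p-1$.
\end{theorem}

For large $p$ the whole real homology is therefore recovered. A diffeomorphism of closed manifolds induces a bi-Lipschitz equivalence by push-forward. Closed surfaces are classified by $(b_1,b_2)$, and orientable ones by $b_1$, so we obtain the following classification.

\begin{corollary}
Let $M$ and $N$ be closed surfaces. Assume that $p\geq3$, or that $p\geq2$ and both surfaces are orientable. Then $\Wp(M)$ and $\Wp(N)$ are bi-Lipschitz equivalent if and only if $M$ and $N$ are diffeomorphic.
\end{corollary}

Theorem \ref{thm:betti} is proved in two steps. The first is a weak form of Dirac preservation that survives any distortion. Let $\s(\mu)\in\{1,2,\dots,\infty\}$ be the number of points in the support of $\mu$.

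\begin{theorem}\label{thm:finite}
Let $1\leq p<\infty$, let $X$ and $Y$ be compact connected doubling metric spaces, and let $\Phi:\Wp(X)\to\Wp(Y)$ be a bi-Lipschitz homeomorphism. Then
\[
C^{-1}\s(\mu)\leq\s(\Phi(\mu))\leq C\,\s(\mu)\qquad\text{for all }\mu\in\Wp(X),
\]
where $C$ depends only on $p$, the doubling constants and the distortion of $\Phi$.
\end{theorem}

One cannot take $C=1$ in this generality, because $\mathcal W_1([0,1])$ has isometries that split Dirac masses \cite{GTV1}. The idea of the proof is that a ball of radius $r$ about a measure with $k$ atoms has about $k\log(1/r)$ degrees of freedom, one for each atom and each scale between $r$ and $1$. This is a local counterpart of the entropy estimates in \cite{K2}.

The second step recovers the homology of $M$ from the set of finitely supported measures. This set is convex, hence contractible. However, linear interpolation is only $1/p$-H\"older, and we show that there are Lipschitz spheres with a bounded number of atoms which have no contraction of the same kind. The precise statement, Proposition \ref{prop:DT}, is a metric version of the Dold--Thom theorem \cite{DT}.

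Our last result says that below a universal threshold, Dirac preservation and recovery hold exactly. For $1<p<\infty$ put
\[
p'=\frac p{p-1},\qquad p^*=\max\{p,p'\},\qquad \kappa_p=\bigl(1+2^{2-p^*}\bigr)^{1/p^*}>1,
\]
so that $\kappa_2=\sqrt2$.

\begin{theorem}\label{thm:gap}
Let $1<p<\infty$, let $M$ and $N$ be complete Riemannian manifolds, and let $\Phi:\Wp(M)\to\Wp(N)$ be a bijection with
\[
\ell\,\dW(\mu,\nu)\leq\dW(\Phi(\mu),\Phi(\nu))\leq L\,\dW(\mu,\nu)\qquad\text{for all }\mu,\nu,
\]
where $0<L/\ell<\kappa_p$.
\begin{enumerate}[(a)]
\item We have $\dim M=\dim N$ and $\s(\Phi(\mu))=\s(\mu)$ for all $\mu$. In particular, $\Phi(\delta_x)=\delta_{F(x)}$ for a bi-Lipschitz homeomorphism $F:M\to N$ with the same constants $\ell,L$.
\item If $\dim M\geq2$, then there are bi-Lipschitz homeomorphisms $T_\mu:\supp\mu\to\supp\Phi(\mu)$, again with constants $\ell,L$, such that $\Phi(\mu)=(T_\mu)_\#\mu$ for all $\mu$. Moreover, every coupling $\pi$ of two measures $\mu,\nu$, optimal or not, satisfies
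\begin{equation}\label{eq:couplings}
\ell^p\int d^p(x,y)\dd\pi\leq\int d^p(T_\mu x,T_\nu y)\dd\pi\leq L^p\int d^p(x,y)\dd\pi .
\end{equation}
\end{enumerate}
\end{theorem}

The threshold does not depend on dimension, curvature or injectivity radius. Part (a) is thus an analogue of the Amir--Cambern theorem \cite{Amir,Cambern}, which recovers a compact space from its Banach space of continuous functions under isomorphisms of distortion less than $2$. In part (b) the map may really depend on $\mu$, as $T_\mu(x)=x+\varepsilon\int y\dd\mu(y)$ on $\R^n$ shows. The dimension assumption is needed because of the exotic isometries of $\mathcal W_2(\R)$ \cite{K1}.

For isometries and $p=2$, Theorem \ref{thm:gap} follows from the work of Lenze \cite{Lenze}. We follow his order of argument: first the size of the support, then the weights, then a lift to $M^k$. His tangent cones are replaced by the Borsuk--Ulam theorem. The final passage from finitely supported to arbitrary measures is in the spirit of the representation theorems of Cavagnari, Savar\'e and Sodini \cite{CSS} and of Lavenant and Savar\'e \cite{LS}. There a lift, or the absence of mass splitting, is a hypothesis.

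We do not know whether $\kappa_p$ or the range $j\leq p-1$ is optimal. In particular, we do not settle whether a bi-Lipschitz equivalence of arbitrary distortion between $\Wp(M)$ and $\Wp(N)$ always forces one between $M$ and $N$.

\subsection{Basic notions, notation}

For a complete separable metric space $(X,d)$, we denote by $\Wp(X)$ the space of Borel probability measures with finite $p$-th moment. Its metric is given by $\dW^p(\mu,\nu)=\min_\pi\int d^p\dd\pi$, where $\pi$ ranges over the couplings of $\mu$ and $\nu$; see \cite{Villani}. The sets $\cF_k=\{\mu:\s(\mu)\leq k\}$ are closed, and their union $\cF=\cF(X)$ is dense.

The \emph{distortion} of a bi-Lipschitz homeomorphism $\Phi$ is $\Lip(\Phi)\Lip(\Phi^{-1})$. We write $B(x,r)$ for a closed ball and $U_r(S)$ for the open $r$-neighborhood of a set $S$. A space is \emph{doubling} if every ball is covered by a bounded number of balls of half the radius. Manifolds are smooth, connected, of positive dimension and without boundary. The letter $C$ denotes constants that may change from line to line.

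We will use the following local description several times. Let $\s(\mu)=l<\infty$. Choose $\rho>0$ and balls $B_1,\dots,B_l$ about the atoms of $\mu$, of diameter less than $\rho$ and at mutual distance at least $\rho$. A measure close enough to $\mu$ charges each $B_a$. If its support has exactly $l$ points, it is therefore of the form $\sum_a w_a\delta_{x_a}$ with $x_a\in B_a$. Two such measures $\nu,\nu'$ satisfy
\begin{equation}\label{eq:local}
\sum_a w_a\,d^p(x_a,x'_a)\leq\dW^p(\nu,\nu'),\qquad \rho^p|w_a-w_a'|\leq\dW^p(\nu,\nu').
\end{equation}
Indeed, $x_a'$ is the atom of $\nu'$ nearest to $x_a$, and mass at least $|w_a-w_a'|$ has to enter or leave $B_a$.

\section{Bi-Lipschitz homeomorphisms preserve finitely supported measures}

\begin{definition}
For $\mu\in\Wp(X)$, $r>0$ and $\lambda\geq1$, let $P_\lambda(\mu,r)$ be the largest number of measures in $B(\mu,r)$ with mutual distances at least $r/\lambda$. Put
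\[
h_\lambda(\mu)=\limsup_{r\to0}\frac{\log P_\lambda(\mu,r)}{\log(1/r)}.
\]
\end{definition}

This quantity counts the points of the support, up to constants.

\begin{proposition}\label{prop:entropy}
Let $1\leq p<\infty$. There is $\lambda_0=\lambda_0(p)$ such that for every compact connected doubling space $X$ with more than one point, every $\mu\in\Wp(X)$ and every $\lambda\geq1$,
\[
h_{\lambda_0}(\mu)\geq c\,\s(\mu)\qquad\text{and}\qquad h_\lambda(\mu)\leq C_\lambda\,\s(\mu).
\]
Here $c>0$ depends only on $p$ and the doubling constant, and $C_\lambda$ depends also on $\lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may assume that $X$ and $Y$ have more than one point. Let $D$ be the distortion of $\Phi$. Pulling back separated sets gives $h_\lambda(\Phi(\mu))\leq h_{D\lambda}(\mu)$. Hence $c\,\s(\Phi(\mu))\leq C_{D\lambda_0}\s(\mu)$, and the same argument applies to $\Phi^{-1}$.
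\end{proof}

\subsection{Proof of Proposition \ref{prop:entropy}}

\begin{proof}[Proof of the upper bound]
Let $\mu=\sum_{i=1}^kw_i\delta_{x_i}$, let $r$ be small, and put $\rho_i(y)=\max\{r,d(x_i,y)\}$. Applying the doubling property to the dyadic annuli about $x_i$, we find sets $Z_i\subset X$ of at most $C_\lambda\log(1/r)$ points and Borel maps $g_i:X\to Z_i$ with $d(y,g_i(y))\leq\rho_i(y)/(8\lambda)$.

Let $\xi\in B(\mu,r)$. An optimal coupling splits $\xi$ as $\sum_i\xi_i$, where $\xi_i$ has mass $w_i$ and $\sum_i\int\rho_i^p\dd\xi_i\leq2r^p$. The measure $\hat\xi=\sum_i(g_i)_\#\xi_i$ is within $r/(4\lambda)$ of $\xi$. Define a vector $u(\xi)$ by
\[
u_{i,z}(\xi)=\xi_i(g_i^{-1}(z))\,d^p(x_i,z),\qquad 1\leq i\leq k,\ z\in Z_i.
\]
Since $d(x_i,g_i(y))\leq2\rho_i(y)$, we have $\|u(\xi)\|_1\leq2^{p+1}r^p$.

Given a second measure $\xi'\in B(\mu,r)$, couple $(g_i)_\#\xi_i$ with $(g_i)_\#\xi_i'$ by leaving their common mass in place and coupling the rest arbitrarily. The triangle inequality through $x_i$ gives
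\[
\dW^p(\hat\xi,\hat\xi')\leq2^{p-1}\|u(\xi)-u(\xi')\|_1 .
\]
If $\dW(\xi,\xi')\geq r/\lambda$, the left-hand side is at least $(r/(2\lambda))^p$. Comparing volumes of $\ell_1$-balls, we obtain
\[
\log P_\lambda(\mu,r)\leq\log\bigl(1+2(8\lambda)^p\bigr)\sum_i|Z_i|\leq C_\lambda k\log(1/r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
There is $\beta>1$, depending only on the doubling constant, such that $X$ is covered by $O(t^{1-\beta})$ Borel sets of diameter at most $t$. Those of $\mu$-measure less than $t^\beta$ have total measure $O(t)$. Put $t_j=4^{-j}$. By the Borel--Cantelli lemma, $\mu$-almost every $x$ satisfies $\mu(B(x,t_j))\geq t_j^\beta$ for all large $j$. Given an integer $k\leq\s(\mu)$, fix distinct points $x_1,\dots,x_k$ with this property.

Choose $j_0$ so that the balls $B(x_i,2t_{j_0})$ are disjoint proper subsets of $X$. For large $J$, let
\[
\mathcal A=\{1,\dots,k\}\times\{j_0,\dots,J-1\},\qquad \eta^p=t_J^{\beta+p}.
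\]
By connectedness, for each $\alpha=(i,j)\in\mathcal A$ there is a point $y_\alpha$ with $d(x_i,y_\alpha)=t_j$. The balls $B(y_\alpha,t_j/2)$ and $B(x_i,t_J)$ are pairwise disjoint. For each $\alpha$ we construct a modification of $\mu$ of size about $\eta$.

Let $\rho_\alpha$ be the largest number $\rho\in\{t_j/2,t_j/4,t_j/8,\dots\}$ with $\mu(B(y_\alpha,\rho))\rho^p\leq\eta^p$. Put $m_\alpha=(\eta/(2\rho_\alpha))^p$, so that $\mu(B(y_\alpha,\rho_\alpha))\leq2^pm_\alpha$. Define a measure $\sigma_\alpha$ of mass $m_\alpha$ as follows.
\begin{itemize}
\item If $\rho_\alpha<t_j/2$, then $\mu(B(y_\alpha,2\rho_\alpha))>m_\alpha$ by maximality. Let $\sigma_\alpha$ be a multiple of the restriction of $\mu$ to this ball.
\item If $\rho_\alpha=t_j/2$, then $m_\alpha=4^{-p(J-j)}t_J^\beta$. Let $\sigma_\alpha$ be a multiple of the restriction of $\mu$ to $B(x_i,t_J)$.
\end{itemize}
For fixed $i$, the masses in the second case add up to less than $t_J^\beta\leq\mu(B(x_i,t_J))$. Thus $\sum_\alpha\sigma_\alpha\leq\mu$. In both cases $\sigma_\alpha$ is supported in $B(y_\alpha,3\rho_\alpha)$.

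Let $A=\lceil2^{p+1}\rceil$. By connectedness there are points at distances $a\rho_\alpha/A$ from $y_\alpha$ for $a=0,\dots,A-1$. The balls of radius $\rho_\alpha/(3A)$ about them are disjoint and lie in $B(y_\alpha,\rho_\alpha)$. One of them, say $B_\alpha$ with center $z_\alpha$, has $\mu(B_\alpha)\leq m_\alpha/2$. For $Q\subset\mathcal A$ put
\[
\mu_Q=\mu+\sum_{\alpha\in Q}(m_\alpha\delta_{z_\alpha}-\sigma_\alpha).
\]
Moving each $\sigma_\alpha$ to $z_\alpha$ shows that $\dW(\mu,\mu_Q)\leq r:=2\eta|\mathcal A|^{1/p}$.

If $\alpha\in Q\setminus Q'$, then $\mu_Q(\{z_\alpha\})\geq m_\alpha$ and $\mu_{Q'}(B_\alpha)\leq m_\alpha/2$. Every coupling therefore moves mass at least $m_\alpha/2$ from $z_\alpha$ out of $B_\alpha$, and so
\[
\dW^p(\mu_Q,\mu_{Q'})\geq\tfrac12\,|Q\setminus Q'|\Bigl(\frac{\eta}{6A}\Bigr)^p.
\]
By Hoeffding's inequality and a greedy choice, there are at least $e^{|\mathcal A|/8}$ subsets of $\mathcal A$ whose pairwise symmetric differences have at least $|\mathcal A|/4$ elements. The corresponding measures have mutual distances at least $r/\lambda_0$, where $\lambda_0=192A$. As $J\to\infty$ we have $|\mathcal A|\sim kJ$ and $\log(1/r)\sim J(1+\beta/p)\log4$. Hence $h_{\lambda_0}(\mu)\geq k/(8(1+\beta/p)\log4)$.
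\end{proof}

\section{The Betti numbers of degree at most $p-1$ are bi-Lipschitz invariants}

In this section $M$ is a closed Riemannian manifold, $o\in M$ is fixed, $1\leq j\leq p-1$, and $I=[0,1]$. A map into $\cF(M)$ is \emph{admissible} if it is Lipschitz and takes values in some $\cF_k$. A \emph{sphere} based at $\mu\in\cF$ is an admissible map $I^j\to\cF$ equal to $\mu$ on $\partial I^j$. Up to admissible homotopy relative to $\partial I^j$, these spheres form a group $\Pi_j(M,\mu)$ under concatenation. We say that spheres converge \emph{boundedly} if they converge uniformly, have bounded Lipschitz constants, and take values in a common $\cF_k$.

\begin{definition}
Let $\cH^j(M,\mu)$ be the vector space of homomorphisms $\Theta:\Pi_j(M,\mu)\to\R$ such that $\Theta(f_a)\to\Theta(f)$ whenever $f_a\to f$ boundedly.
\end{definition}

\begin{proposition}\label{prop:DT}
For every $\mu\in\cF(M)$, the space $\cH^j(M,\mu)$ is isomorphic to $H^j(M;\R)$.
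\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
The case $j=0$ is trivial. Let $\Phi:\Wp(M)\to\Wp(N)$ be a bi-Lipschitz homeomorphism. By Theorem \ref{thm:finite}, composition with $\Phi$ or $\Phi^{-1}$ preserves admissible maps and bounded convergence. Hence $\cH^j(M,\delta_o)$ is isomorphic to $\cH^j(N,\Phi(\delta_o))$, and Proposition \ref{prop:DT} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:DT}}

The isomorphism is given by integration of differential forms, which we now define. Let $f$ be a $\Lambda$-Lipschitz map from an open subset of a Euclidean space to $\cF_k$, and let $E_l=\{z:\s(f(z))=l\}$. By \eqref{eq:local}, locally on $E_l$ we have $f=\sum_aw_a\delta_{x_a}$, where the $x_a$ are Lipschitz and
\begin{equation}\label{eq:flat}
|w_a(z)-w_a(z')|=O(|z-z'|^p).
\end{equation}
Extend the $x_a$ locally to Lipschitz maps into $M$. Almost everywhere on $E_l$ their differentials exist, do not depend on the extension, and satisfy $\sum_aw_a|Dx_a(v)|^p\leq\Lambda^p|v|^p$. For an $i$-form $\alpha$ on $M$ with $i\leq p$, put $f^*\alpha=\sum_aw_a\,x_a^*\alpha$. H\"older's inequality gives
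\begin{equation}\label{eq:holder}
|f^*\alpha|(z)\leq C\Lambda^i\,\|\alpha\|_{L^{p/(p-i)}(f(z))}\qquad\text{for almost every }z.
\end{equation}
An admissible map $f$ on an oriented cube $\sigma$ of dimension at most $p$ thus defines a real current of finite mass in $M$ by $f_*\sigma(\alpha)=\int_\sigma f^*\alpha$. For a vertex $v$, this current is the measure $f(v)$.

\begin{lemma}\label{lem:stokes}
If $f$ is admissible on a cube $\sigma$ with $1\leq\dim\sigma\leq p$, then $\partial(f_*\sigma)=f_*(\partial\sigma)$.
\end{lemma}

For $1/h\in\mathbb N$, let $K_h^i$ be the $i$-skeleton of the subdivision of $I^j$ into cubes of side $h$. We fix norms on the real homology groups of $M$, and write $[Z]$ for the real homology class of a cycle $Z$.

\begin{lemma}\label{lem:compare}
Let $1\leq i\leq j$, and let $f,g:K_h^i\to\cF_k$ be $\Lambda$-Lipschitz on each cell. Assume that $\dW(f,g)\leq\Lambda h$ and that $f=g$ on the cells in $\partial I^j$. Then there is a cellular $i$-cochain $c$ of $(I^j,\partial I^j)$ with values in $H_i(M;\R)$ such that $\|c(\sigma)\|\leq Ch^p$ for every cell $\sigma$, and
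\[
[f_*Z-g_*Z]=c(Z)
\]
for every cellular $i$-chain $Z$ with boundary in $\partial I^j$. The constant depends only on $M,p,k,\Lambda$.
\end{lemma}

Let $\cS_n\subset\cF_n$ be the set of measures whose weights are multiples of $1/n$. We call a sphere \emph{rational} if it takes values in some $\cS_n$.

\begin{lemma}\label{lem:approx}
Every sphere based at $\delta_o$ is a bounded limit of rational spheres based at $\delta_o$.
\end{lemma}

These lemmas are proved in the next three subsections. We also need some classical facts. Let $\SP^n=M^n/S_n$ be the set of sums of $n$ unit Dirac masses, with the metric $\min_{\tau\in S_n}(\sum_a d^p(x_a,y_{\tau(a)}))^{1/p}$. Division by $n$ identifies $\SP^n$ with $\cS_n$ and multiplies distances by $n^{-1/p}$. Let $\SP$ be the direct limit of the spaces $\SP^n$ under addition of $\delta_o$.

\begin{enumerate}[(F1)]
\item \emph{The Dold--Thom theorem} \cite{DT}; see also \cite{Almgren}. For $i\geq1$, assigning to a sphere the cycle that it sweeps out gives an isomorphism $\pi_i(\SP)\to H_i(M;\Z)$. In particular, for a Lipschitz $i$-sphere $g$ in $\cS_n$, the real image of the class of $ng$ pairs with a closed form $\omega$ as $n\int g^*\omega$; see \cite{DS2} for the swept-out current. Base points may be ignored, and pointwise addition of spheres adds their classes.
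\item \emph{Almgren's embedding theorem} \cite[Theorem 2.1]{DS1}, combined with a tubular neighborhood of $M$. Each $\SP^n$ is bi-Lipschitz equivalent to a compact Lipschitz neighborhood retract of a Euclidean space. Hence maps and homotopies from compact metric spaces into $\SP^n$ can be replaced by Lipschitz ones, without change on a closed set where they are already Lipschitz. By the Arzel\`a--Ascoli theorem it also follows that a $\Lambda$-Lipschitz map $\partial I^{i+1}\to\SP^n$ which is null-homotopic in $\SP$ has a $C$-Lipschitz filling in $\SP^C$, where $C=C(M,p,i,n,\Lambda)$.
\item \emph{The linear isoperimetric inequality}, a consequence of the deformation theorem \cite[4.2.9]{Federer}. Fix a linear map $\zeta$ that assigns to each real homology class a representing cycle of finite mass. Every real cycle $Z$ of finite mass $\mathbf M(Z)$ can be written as $Z=\zeta[Z]+\partial R$, with $\|[Z]\|+\mathbf M(R)\leq C\,\mathbf M(Z)$.
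\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:DT}]
Any two measures in $\cF$ are joined by an admissible path, and the usual change of base point along this path respects bounded convergence. So we may assume that $\mu=\delta_o$.

For a closed $j$-form $\omega$, put $\Theta_\omega(f)=\int_{I^j}f^*\omega$. This is additive under concatenation. Since $j+1\leq p$, Lemma \ref{lem:stokes} shows that it is invariant under admissible homotopies and depends only on the cohomology class of $\omega$. If $f_a\to f$ boundedly, then Lemma \ref{lem:compare} with $Z=I^j$ gives
\[
\limsup_a|\Theta_\omega(f_a)-\Theta_\omega(f)|\leq Ch^{p-j}
\]
for every $h$. Thus $[\omega]\mapsto\Theta_\omega$ is a linear map from $H^j(M;\R)$ to $\cH^j(M,\delta_o)$. It is injective, because by (F1) and (F2) the classes $[g_*I^j]$ of rational spheres span $H_j(M;\R)$.

To prove surjectivity, we first show that a rational sphere $g$ with $[g_*I^j]=0$ is trivial in $\Pi_j(M,\delta_o)$. Let $g$ take values in $\cS_n$. By (F1), $qng$ is null-homotopic in $\SP$ for some integer $q\geq1$. Hence for a large integer $a$ the sphere
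\[
g'=\tfrac1a\,g+\bigl(1-\tfrac1a\bigr)\delta_o
\]
is null-homotopic in $\cS_{aqn}$, and by (F2) the homotopy can be taken admissible. In the product $\cF^a$, the diagonal sphere $(g,\dots,g)$ is homotopic, by reparametrizing its coordinates, to the concatenation of the $a$ coordinate spheres. Composing with the Lipschitz averaging map $\cF^a\to\cF$ shows that the class of $g$ is $a$ times that of $g'$. So it is trivial.

Consequently $g\mapsto[g_*I^j]$ embeds the subgroup of classes of rational spheres into $H_j(M;\Q)$. Let $\Theta\in\cH^j(M,\delta_o)$. Its restriction to this subgroup extends to a homomorphism $H_j(M;\Q)\to\R$, which by de Rham's theorem is integration of a closed form $\omega$. So $\Theta=\Theta_\omega$ on rational spheres, and then on all spheres by Lemma \ref{lem:approx}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:stokes}}

\begin{proof}
We first show, by induction on $i\leq p-1$, that every admissible map $f:\R^m\to\cF_k$ and every smooth $i$-form $\alpha$ satisfy
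\begin{equation}\label{eq:chain}
d(f^*\alpha)=f^*(d\alpha)\qquad\text{in the sense of distributions.}
\end{equation}
For $i=0$ the function $f^*\alpha(z)=\int\alpha\dd f(z)$ is Lipschitz. Its differential can be computed almost everywhere on each $E_l$, and \eqref{eq:flat} gives \eqref{eq:chain}.

Let $i\geq1$. For any set $S\subset M$ of at most $k$ points, there is a smooth form $\alpha_S=\alpha-d\beta$ that vanishes on $S$ and satisfies $\|\alpha_S\|_{C^1}\leq C$, with $C$ independent of $S$. To see this, add the points one at a time. If $x\notin S$ and $r$ is the minimum of $d(x,S)$ and the injectivity radius of $M$, then $|\alpha_S(x)|\leq Cr$. In normal coordinates at $x$, take a form $\beta_0$ with linear coefficients and $d\beta_0=\alpha_S(x)$. Let $\chi$ be a standard cutoff supported in $B(x,r/2)$ and equal to $1$ near $x$. Then $\|d(\chi\beta_0)\|_{C^1}\leq C$, and $\alpha_S-d(\chi\beta_0)$ vanishes on $S\cup\{x\}$.

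Fix $z\in\R^m$ and take $S=\supp f(z)$. By the induction hypothesis $f^*d\beta$ is closed, so $d(f^*\alpha)=d(f^*\alpha_S)$. We have $|\alpha_S|\leq Cd(\cdot,S)$ and $p/(p-i)\leq p$. Hence \eqref{eq:holder} gives
\[
|f^*\alpha_S|(z')\leq C\,\dW(f(z'),f(z))\leq Ch\qquad\text{for almost every }z'\in B(z,h).
\]
If $\phi_h$ is a standard mollifier at scale $h$, it follows that $|\phi_h*d(f^*\alpha)|(z)\leq C$, uniformly in $z$ and $h$.

Now let $z\in E_l$ be a density point of $E_l$ and a Lebesgue point of the forms $x_a^*d\alpha$. Almost every $z$ is of this kind. Freeze the weights and put $\tau=\sum_aw_a(z)\,x_a^*\alpha_S$ near $z$. On $B(z,h)$ both $\tau$ and $f^*\alpha_S$ are $O(h)$, and on $E_l\cap B(z,h)$ they differ by $o(h)$ by \eqref{eq:flat}. So the mean of $|f^*\alpha_S-\tau|$ over $B(z,h)$ is $o(h)$. Since $d\tau=\sum_aw_a(z)\,x_a^*d\alpha$, we get
\[
\lim_{h\to0}\phi_h*d(f^*\alpha)(z)=\lim_{h\to0}\phi_h*d\tau(z)=f^*d\alpha(z).
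\]
Dominated convergence proves \eqref{eq:chain}.

Finally, let $f$ be admissible on $\sigma=I^{i+1}$, and extend it to $\R^{i+1}$ by composing with the nearest point projection onto $\sigma$. Outside $\sigma$ we have $f^*d\alpha=0$. On the prism over a facet, $f^*\alpha$ is pulled back from that facet, and it vanishes almost everywhere on the rest of the complement of $\sigma$. Testing \eqref{eq:chain} against a compactly supported function equal to $1$ on $\sigma$ gives $\int_\sigma f^*d\alpha=\int_{\partial\sigma}f^*\alpha$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:compare}}

\begin{proof}
By Lemma \ref{lem:stokes}, $T=f_*-g_*$ commutes with $\partial$. For a cell $\sigma$, let $S_\sigma$ be the union of the supports of $f$ at the vertices of $\sigma$. It has at most $2^jk$ points. For $z\in\sigma$, the measures $f(z)$ and $g(z)$ give mass at most $C(h/\rho)^p$ to the complement of $U_\rho(S_\sigma)$. So by \eqref{eq:holder}, if $\dim\sigma=a$, then the mass of $T\sigma$ outside $U_\rho(S_\sigma)$ is at most $C_\rho h^ah^{p-a}=C_\rho h^p$.

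For every $\rho'>0$ there are $\rho>0$ and $C$ with the following property. Each set $S$ of at most $2^jk$ points admits a smooth $C$-Lipschitz map $\psi:M\to M$ which is locally constant on $U_{2\rho}(S)$, and which is joined to the identity by a smooth homotopy that moves points only within a compact subset of $U_{\rho'}(S)$. Indeed, for a fixed $S$ one collapses small disjoint balls about its points. The same map serves all nearby tuples, and $M^{2^jk}$ is compact. Starting from $\rho_{i+1}=1$, let $\rho_a$ be the radius associated with $\rho'=\rho_{a+1}$, for $a=i,\dots,0$.

By induction on $a=\dim\sigma\leq i$, we construct classes $c(\sigma)\in H_a(M;\R)$ and $(a+1)$-currents $P\sigma$ of finite mass with
\begin{equation}\label{eq:prism}
T\sigma=\partial P\sigma+P\partial\sigma+\zeta c(\sigma).
\end{equation}
We require that $\|c(\sigma)\|$ and the mass of $P\sigma$ outside $U_{\rho_{a+1}}(S_\sigma)$ be at most $Ch^p$. On the cells in $\partial I^j$ we take both to be zero.

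Put $Y=T\sigma-P\partial\sigma$. By the induction hypothesis $\partial Y=\zeta c(\partial\sigma)$. A boundary in the image of $\zeta$ is zero, so $Y$ is a cycle. Its mass outside $U_{\rho_a}(S_\sigma)$ is at most $Ch^p$. Let $\psi$ be the map above for $S_\sigma$ and $\rho'=\rho_{a+1}$. Then $\mathbf M(\psi_\#Y)\leq Ch^p$. For $a\geq1$ this holds because $D\psi=0$ on $U_{\rho_a}(S_\sigma)$. For a vertex $v$ it holds because an optimal coupling of $f(v)$ and $g(v)$ moves mass at most $Ch^p$ farther than $\rho_0$, while $\psi$ identifies the endpoints of all shorter moves.

The homotopy formula gives $Y-\psi_\#Y=\partial R$, where $R$ has finite mass and is supported in $U_{\rho_{a+1}}(S_\sigma)$. By (F3), $\psi_\#Y=\zeta[Y]+\partial R'$ with $\|[Y]\|+\mathbf M(R')\leq Ch^p$. Take $c(\sigma)=[Y]$ and $P\sigma=R+R'$. This completes the induction. Summing \eqref{eq:prism} over a chain $Z$ with boundary in $\partial I^j$ proves the lemma.
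\end{proof}

\subsection{Proof of Lemma \ref{lem:approx}}

We will round the weights at the vertices of a fine grid and extend over the skeleta. This requires a filling estimate that does not depend on the denominator.

\begin{lemma}\label{lem:fill}
Let $i\geq1$, and let $g:\partial I^{i+1}\to\SP^n$ be $\Lambda$-Lipschitz and null-homotopic in $\SP$. Assume that every $g(z)$ has at most $k$ atoms. Then $g+C\delta_o$ extends to a $C$-Lipschitz map $I^{i+1}\to\SP^{n+C}$ whose values have at most $C$ atoms. The integer $C$ depends on $M,p,i,k,\Lambda$, but not on $n$.
\end{lemma}

\begin{proof}
Fix $z_0\in\partial I^{i+1}$ and put $S=\{o\}\cup\supp g(z_0)$. There is a smoothly embedded closed ball $B\subset M$ containing some $U_\rho(S)$. By compactness of $M^k$, we can take $\rho$ uniform and $B$ from a fixed finite family. Writing $g(z)=\sum_{a=1}^n\delta_{x_a}$, we have
\begin{equation}\label{eq:few}
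\sum_a d^p(x_a,S)\leq C.
\end{equation}
So at most $m$ of the points $x_a$ lie outside $B$, where $m$ is a bounded integer. We separate these from the others.

Choose a Lipschitz retraction $\varphi:M\to B$, and a Lipschitz map $\psi:M\to M$ with $\psi(B)=\{o\}$ that is homotopic to the identity relative to $o$. The maps
\[
G_0(x)=\delta_x+\delta_o,\qquad G_1(x)=\delta_{\psi(x)}+\delta_{\varphi(x)}
\]
from $M$ to $\SP^2$ agree on $B$ and are homotopic relative to $o$. Since $B$ deformation retracts to $o$, the homotopy extension property shows that they are homotopic relative to $B$. By (F2) we can take the homotopy $G_t$ to be Lipschitz. Put
\[
g_t(z)=\sum_{a=1}^nG_t(x_a)-(n-m)\delta_o\in\SP^{n+m}.
\]
This is a nonnegative measure, because each $x_a\in B$ contributes a copy of $\delta_o$. It has at most $2k+1$ atoms.

Deleting the same number of copies of $\delta_o$ from two configurations at most doubles their distance, since two moves $x\to o\to y$ can be replaced by $x\to y$. Hence $g_t(z)$ is $C$-Lipschitz in $z$. It is $C$-Lipschitz in $t$ because at most $m$ summands depend on $t$. The homotopy starts at $g+m\delta_o$ and ends at $\varphi_\#g+g'$, where $g'=\psi_\#g-(n-m)\delta_o$ takes values in $\SP^m$. The map $g'$ is $C$-Lipschitz and null-homotopic in $\SP$. So by (F2) it has a $C$-Lipschitz filling, after adding boundedly many copies of $\delta_o$.

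It remains to contract $\varphi_\#g$, which also satisfies \eqref{eq:few}. Identify $B$ with a Euclidean ball. Since $|S|\leq k+1$, there is an orthogonal projection $\lambda$ onto a line that is $C$-bi-Lipschitz on $S$. Let $\gamma:\R\to B$ be a piecewise affine $C$-Lipschitz map with $\gamma\lambda=\mathrm{Id}$ on $S$. The straight homotopy from $\mathrm{Id}$ to $\gamma\lambda$ moves a point $x$ with speed at most $Cd(x,S)$. By \eqref{eq:few} it induces a $C$-Lipschitz homotopy from $\varphi_\#g$ to $\gamma_\#\lambda_\#\varphi_\#g$.

Ordering the points identifies the $n$-th symmetric product of $\R$ with a convex subset of $\ell_p^n$. There we contract $\lambda_\#\varphi_\#g$ linearly to its value at $z_0$, through configurations with at most $2k$ atoms, and then apply $\gamma_\#$. Adding the two fillings and attaching the homotopy $g_t$ as a collar proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
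Let $f$ be a sphere based at $\delta_o$. Constants may depend on $f$, but not on $h$. We prove the following by induction on $i=1,\dots,j$. There are an integer $n$ with $h^{-p}\leq n\leq Ch^{-p}$ and a map $g:K_h^i\to\cS_n\cap\cF_C$ which is $C$-Lipschitz on each cell, equals $\delta_o$ on $\partial I^j$, and satisfies $\dW(f,g)\leq Ch$. The case $i=j$, with $h\to0$, is the lemma.

For $i=1$, take $n=\lceil h^{-p}\rceil$ and round the weights of $f$ at each vertex to multiples of $1/n$ with sum $1$. The error is at most $Cn^{-1/p}\leq Ch$. On each edge, move the atoms along minimizing geodesics according to an optimal matching, using one geodesic for each pair of atoms.

Suppose that $g$ has been constructed on $K_h^i$, with $i<j$. All cochains below are relative to $\partial I^j$. For an $(i+1)$-cell $\tau$, let $\theta(\tau)\in H_i(M;\Z)$ be the class of $ng|_{\partial\tau}$ given by (F1). Let $\Gamma$ be the image of $H_i(M;\Z)$ in $H_i(M;\R)$, which is a lattice, and let $\bar\theta$ be the image of $\theta$. By Lemma \ref{lem:stokes}, $[f_*\partial\tau]=0$. So Lemma \ref{lem:compare} gives
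\[
\bar\theta=-\delta(nc),\qquad\|nc(\sigma)\|\leq C\quad\text{for all $i$-cells }\sigma.
\]

We replace this bounded real primitive by a bounded integral one. The cohomology of $(I^j,\partial I^j)$ is torsion-free and concentrated in degree $j$. Hence $\bar\theta=\delta e_0$ for a $\Gamma$-valued cochain $e_0$, and the $i$-cocycle $e_0+nc$ equals $\delta b$ for a cochain $b$ with values in $H_i(M;\R)$. Round $b$ to a $\Gamma$-valued cochain $b'$ with bounded error. Then
\[
e=e_0-\delta b'=\delta(b-b')-nc
\]
is $\Gamma$-valued and bounded, and $\delta e=\bar\theta$. Lift $e$ to a cochain $\tilde e$ with values in $H_i(M;\Z)$. If $q$ is the order of the torsion subgroup, then $q\theta=\delta(q\tilde e)$. The values of $q\tilde e$ lie in a finite set that does not depend on $h$.

By (F1) and (F2), each of the finitely many classes $-q\tilde e(\sigma)$ is represented by a fixed Lipschitz map $(I^i,\partial I^i)\to(\SP^m,m\delta_o)$, with a common $m$. We represent the zero class by the constant map. Placing these maps on the $i$-cells defines $u:K_h^i\to\SP^m$. The map $qng+u$ is then null-homotopic in $\SP$ on every $\partial\tau$, and its values have boundedly many atoms. It is $C$-Lipschitz once $\tau$ is rescaled to unit size, since $n^{1/p}h\leq C$.

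Apply Lemma \ref{lem:fill} on each $(i+1)$-cell, using the constant extension on the cells in $\partial I^j$, and divide by the total mass $n'=qn+m+C$. The resulting map $K_h^{i+1}\to\cS_{n'}\cap\cF_C$ is $C$-Lipschitz on each cell. On $K_h^i$ it differs from $g$ by at most $C/n$ in total variation, hence by at most $Ch$ in $\dW$. It is therefore within $Ch$ of $f$ on $K_h^{i+1}$, which completes the induction.
\end{proof}

\section{Homeomorphisms of small distortion preserve Dirac masses and act by push-forward}

In this section $1<p<\infty$, and $M$, $N$, $\Phi$, $\ell$, $L$ are as in Theorem \ref{thm:gap}. Part (a) rests on two lemmas. The first finds a sphere of almost antipodal pairs about any measure. The second bounds the dimension of such spheres about a finitely supported measure.

\begin{lemma}\label{lem:sphere}
Let $\mu\in\Wp(M)$, let $n=\dim M$, and let $1\leq l\leq\s(\mu)$ be an integer. For $r>0$ there are continuous maps $u\mapsto\mu_u^r$ from $S^{nl-1}$ to $B(\mu,r)$ such that $\dW(\mu_u^r,\mu_{-u}^r)\geq2r-o(r)$ as $r\to0$, uniformly in $u$.
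\end{lemma}

\begin{lemma}\label{lem:bary}
Let $\nu\in\Wp(N)$ with $\s(\nu)=k<\infty$, and let $m=\dim N$. There is a continuous map $b:\Wp(N)\to\R^{mk}$ such that
\[
\sup\{\dW(\xi,\xi'):\ \xi,\xi'\in B(\nu,r),\ b(\xi)=b(\xi')\}\leq\frac{2r}{\kappa_p}+o(r)\qquad\text{as }r\to0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gap}(a)]
Suppose that $n\,\s(\mu)>m\,\s(\nu)$, where $\nu=\Phi(\mu)$. Then $k=\s(\nu)$ is finite, and $nl>mk$ for some integer $l\leq\s(\mu)$. By the Borsuk--Ulam theorem, for every $r$ there is $u\in S^{nl-1}$ with $b(\Phi(\mu_u^r))=b(\Phi(\mu_{-u}^r))$. Both images lie in $B(\nu,Lr)$, so
\[
\ell\,(2r-o(r))\leq\frac{2Lr}{\kappa_p}+o(r).
\]
This contradicts $L/\ell<\kappa_p$. Arguing in the same way for $\Phi^{-1}$, we get $n\,\s(\mu)=m\,\s(\Phi(\mu))$ for all $\mu$. Taking the minimum over $\mu$ gives $n=m$, and the claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sphere}}

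\begin{proof}
Choose distinct points $x_1,\dots,x_l\in\supp\mu$, and an $nl$-dimensional subspace of $C_c^\infty(M)$ on which $u\mapsto(\nabla u(x_i))_i$ is injective. Then $\|\nabla u\|_{L^{p'}(\mu)}$ is a norm on this subspace, and we identify its unit sphere with $S^{nl-1}$ by an odd homeomorphism. For $u$ in this sphere put
\[
v_u=|\nabla u|^{p'-2}\nabla u,\qquad\mu_u^r=\exp(rv_u)_\#\mu .
\]
The measure $\mu_u^r$ depends continuously on $u$, and it lies in $B(\mu,r)$ because $\|v_u\|_{L^p(\mu)}=1$. Since $\int\langle\nabla u,v_u\rangle\dd\mu=1$, we have $\int u\dd(\mu_u^r-\mu_{-u}^r)=2r+O(r^2)$.

Let $a=\min\{p,2\}>1$. The function $|\nabla u|$ is bounded and Lipschitz, so
\[
|u(x)-u(y)|\leq|\nabla u(x)|\,d(x,y)+Cd^a(x,y).
\]
Integrate this against an optimal coupling of $\mu_u^r$ and $\mu_{-u}^r$. As $\|\nabla u\|_{L^{p'}(\mu_u^r)}=1+O(r)$, H\"older's inequality gives
\[
2r+O(r^2)\leq(1+O(r))\,\dW(\mu_u^r,\mu_{-u}^r)+C(2r)^a .
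\]
All constants are uniform on the compact sphere.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bary}}

\begin{proof}
We start with the inequality that produces $\kappa_p$. Let $J$ be a random variable with finitely many values. Let $U,V$ be random vectors in $\R^m$, conditionally independent given $J$, with $\E[U|J]=\E[V|J]$ and $\|U\|_p,\|V\|_p\leq r$. We claim that
\begin{equation}\label{eq:indep}
\|U-V\|_p\leq2r/\kappa_p .
\end{equation}

The operator $A=\E[\,\cdot\,|J,U]-\E[\,\cdot\,|J,V]$ has norm at most $2$ on $L^1$ and $L^\infty$. Subtracting $\E[\,\cdot\,|J]$ from both terms writes it as a difference of orthogonal projections with orthogonal ranges, so its norm on $L^2$ is at most $1$. By the Riesz--Thorin theorem, its norm on $L^p$ is at most $2^{1-2/p^*}$. Since $A(U+V)=U-V$, this bound and Clarkson's inequality give
\[
\bigl(1+2^{2-p^*}\bigr)\|U-V\|_p^{p^*}\leq\|U-V\|_p^{p^*}+\|U+V\|_p^{p^*}\leq(2r)^{p^*}.
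\]
The scalar inequalities apply to vectors because $|z|^p$ is a constant multiple of the average of $|\langle z,\theta\rangle|^p$ over unit vectors $\theta$. This proves \eqref{eq:indep}.

Write $\nu=\sum_{i=1}^kw_i\delta_{y_i}$. Let $\lambda_i:N\to\R^m$ be a Borel map with $|\lambda_i(y)|=d(y_i,y)$ that gives normal coordinates on a small ball about $y_i$. Take these balls to have disjoint closures, and let $\chi_i$ be a continuous function with compact support in the $i$-th ball, equal to $1$ near $y_i$. Define $b=(b_1,\dots,b_k)$ by $b_i(\xi)=\int\chi_i\lambda_i\dd\xi$.

Let $\xi,\xi'\in B(\nu,r)$ with $b(\xi)=b(\xi')$. Choose random variables $J,Y,Y'$ such that $(y_J,Y)$ and $(y_J,Y')$ are optimal couplings of $\nu$ with $\xi$ and $\xi'$, and such that $Y,Y'$ are conditionally independent given $J$. The vectors $U=\lambda_J(Y)$ and $V=\lambda_J(Y')$ have $L^p$-norm at most $r$. For all $i,j$ we have
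\[
|\chi_i(y)\lambda_i(y)-\mathbf 1_{i=j}\lambda_i(y)|\leq Cd^p(y_j,y),
\]
because the left-hand side vanishes near $y_j$ and grows at most linearly. Hence $b_i(\xi)=\E[U\mathbf 1_{J=i}]+O(r^p)$, and likewise for $\xi'$ and $V$. So $e=\E[U-V|J]$ is $O(r^p)$. Applying \eqref{eq:indep} to $U-e$ and $V$ gives $\|U-V\|_p\leq2r/\kappa_p+O(r^p)$.

Given $\varepsilon>0$, choose $\rho>0$ such that $d(y,y')\leq(1+\varepsilon)|\lambda_i(y)-\lambda_i(y')|$ on each $B(y_i,\rho)$. In any case $d(Y,Y')\leq|U|+|V|\leq|U-V|+2\min\{|U|,|V|\}$. Therefore
\[
d(Y,Y')\leq(1+\varepsilon)|U-V|+2|V|\mathbf 1_{|U|>\rho}+2|U|\mathbf 1_{|V|>\rho}.
\]
Conditional independence and Markov's inequality give $\E[|V|^p\mathbf 1_{|U|>\rho}]\leq r^{2p}/(\rho^p\min_iw_i)$, and the last term is estimated in the same way. Thus $\dW(\xi,\xi')\leq(1+\varepsilon)2r/\kappa_p+O(r^p)+O_\varepsilon(r^2)$. As $p>1$ and $\varepsilon$ is arbitrary, the lemma follows.
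\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}(b)}

Assume that $\dim M=\dim N\geq2$. The \emph{type} of a finitely supported measure is the multiset of its weights. A type with $k$ parts is \emph{generic} if its $2^k$ subset sums are distinct. For positive weights $w=(w_1,\dots,w_k)$ with sum $1$, give $M^k$ the metric $d_w(x,y)=(\sum_aw_ad^p(x_a,y_a))^{1/p}$, and put $\iota_w(x)=\sum_aw_a\delta_{x_a}$. The map $\iota_w$ is proper and $1$-Lipschitz. By \eqref{eq:local}, it is locally isometric on the set $M^{(k)}$ of tuples with distinct entries.

The complement of $M^{(k)}$ is a finite union of submanifolds of codimension at least two. By transversality, any two points of $M^{(k)}$ are therefore joined within $M^{(k)}$ by smooth paths of length arbitrarily close to their $d_w$-distance.

\begin{lemma}\label{lem:types}
The maps $\Phi$ and $\Phi^{-1}$ preserve every generic type.
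\end{lemma}

\begin{proof}
Two measures with $k$ atoms have the same type if and only if they are joined by a Lipschitz path of measures with exactly $k$ atoms. One direction follows from the connectedness of $M^{(k)}$. For the other, \eqref{eq:local} shows that locally the weights along such a path satisfy $|w_a(t)-w_a(t')|\leq C|t-t'|^p$, so they are constant.

By part (a), $\Phi$ therefore induces a bijection $\psi$ of types that preserves the number of parts. The closure of the set of measures of type $w$ is $\iota_w(M^k)$. It consists of the measures whose type is a \emph{coarsening} of $w$, that is, arises by merging parts. So $\psi$ and $\psi^{-1}$ preserve the coarsening relation.

For $k\geq3$, the uniform type $(1/k,\dots,1/k)$ is the only type with $k$ parts that has a single coarsening with $k-1$ parts. Indeed, in any other type, merging the two smallest parts and merging the two largest parts give different sums of squares. Hence $\psi$ fixes these uniform types.

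On the types $(t,1-t)$, the map $\psi$ acts by a continuous bijection of $(0,1/2]$, which must be increasing. It permutes the finite set $\frac1k\Z\cap(0,1/2]$ for each $k\geq3$, so it is the identity. Consequently $w$ and $\psi(w)$ always have the same set of subset sums. If $w$ is generic, then so is $\psi(w)$. A generic type is determined by its subset sums: in increasing order, $w_{a+1}$ is the least subset sum that is not a subset sum of $w_1,\dots,w_a$. Thus $\psi(w)=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}(b)]
Let $\cG$ be the dense set of measures of generic type. For $\mu\in\cG$, let $T_\mu$ send each atom of $\mu$ to the atom of $\Phi(\mu)$ with the same weight.

Let $w$ be generic. Then its coarsenings are generic and $\iota_w$ is injective, because the weight of an atom of $\iota_w(x)$ determines which entries of $x$ lie there. By Lemma \ref{lem:types}, $F_w=\iota_w^{-1}\circ\Phi\circ\iota_w$ is a homeomorphism $M^k\to N^k$, given by
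\[
F_w(x)=(T_\mu x_1,\dots,T_\mu x_k),\qquad\mu=\iota_w(x).
\]
It maps $M^{(k)}$ onto $N^{(k)}$ and is locally $L$-Lipschitz there. By the statement on paths above, it is $L$-Lipschitz on $M^{(k)}$, and hence on $M^k$. Likewise $F_w^{-1}$ is $\ell^{-1}$-Lipschitz. This is \eqref{eq:couplings} for all couplings $\pi=\sum_aw_a\delta_{(x_a,y_a)}$ with $w$ generic.

For an arbitrary coupling of $\mu,\nu\in\cG$, perturb its weights to generic ones. The perturbed marginals $\tilde\mu,\tilde\nu$ have the same supports as $\mu,\nu$. Since $\Phi$ is continuous and each of $\mu,\nu$ has distinct weights, $T_{\tilde\mu}\to T_\mu$ and $T_{\tilde\nu}\to T_\nu$ as the perturbation tends to zero. So \eqref{eq:couplings} holds for all $\mu,\nu\in\cG$. Applying it to the coupling of $\mu$ with itself that exchanges a small mass between two atoms $x,x'$, we get
\begin{equation}\label{eq:pointwise}
\ell\,d(x,x')\leq d(T_\mu x,T_\mu x')\leq L\,d(x,x').
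\end{equation}

By \eqref{eq:couplings}, the map $\mu\mapsto\Gamma_\mu=(\mathrm{Id},T_\mu)_\#\mu$ is Lipschitz from $\cG$ to $\Wp(M\times N)$. It therefore extends continuously to $\Wp(M)$, and $\Gamma_\mu$ has marginals $\mu$ and $\Phi(\mu)$. If $\mu_i\in\cG$ converge to $\mu$, then every point of $\supp\Gamma_\mu$ is a limit of points of $\supp\Gamma_{\mu_i}$. Hence $\supp\Gamma_\mu$ is the graph of a map $T_\mu$ satisfying \eqref{eq:pointwise}. Its domain and range are closed by completeness, so they equal $\supp\mu$ and $\supp\Phi(\mu)$. Thus $\Phi(\mu)=(T_\mu)_\#\mu$.

Finally, let $(X,Y)$ be any coupling of $\mu,\nu\in\Wp(M)$, and let $\mu_i,\nu_i\in\cG$ converge to $\mu,\nu$. By the gluing lemma there are random variables $X_i,Y_i$ with laws $\mu_i,\nu_i$ such that $(X_i,T_{\mu_i}X_i)\to(X,T_\mu X)$ and $(Y_i,T_{\nu_i}Y_i)\to(Y,T_\nu Y)$ in $L^p$. Passing to the limit in \eqref{eq:couplings} for the couplings $(X_i,Y_i)$ completes the proof.
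\end{proof}

\end{document}
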